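\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\title{Sharp bounds on the minimum size of sets with no unique difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a prime $p$, let $f(p)$ be the minimum size of a nonempty set $A\subseteq\Z/p\Z$ such that every element of $A-A$ has at least two representations as a difference. In 1976, Straus proved that $f(p)\le(2+o(1))\log_3p$, and Browkin, Divi\v s and Schinzel proved that $f(p)\ge\log_2p$. We show that Straus's constant is the right one:
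\[
f(p)>2\log_3p
\]
for every large prime $p$, and all sets of nearly minimum size are symmetric. For almost all primes we also find the second term:
\[
f(p)=2\log_3p+\Bigl(2\log_3\tfrac32+o(1)\Bigr)\frac{\log p}{\log\log p}.
\]
For two sets, we prove that the minimum of $|A|+|B|$ such that $A+B$ contains no unique sum is $(2+o(1))\log_2p$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In this paper $G$ is a nontrivial finite abelian group, and $p$ is the least prime divisor of $|G|$. A pair $(A,B)$ of nonempty subsets of $G$ has \emph{no unique sum} if every element of $A+B$ equals $a+b$ for at least two pairs $(a,b)\in A\times B$. A set $A$ has \emph{no unique difference} if $(A,-A)$ has no unique sum. We call $A$ \emph{symmetric} if $A=s-A$ for some $s\in G$. For $G=\Z/p\Z$, let
\begin{align*}
f(p)&=\min\{|A|:A\text{ has no unique difference}\},\\
g(p)&=\min\{|A|+|B|:(A,B)\text{ has no unique sum}\}.
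\end{align*}

The problem of estimating $f(p)$ is attributed to Feit. Straus~\cite{Straus} proved that
\begin{equation}\label{eq:straus}
\log_4p\le f(p)\le(2+o(1))\log_3p,
\end{equation}
and Browkin, Divi\v s and Schinzel~\cite{BDS} raised the lower bound to $\log_2p$. For comparison, $2\log_3p$ is about $1.262\log_2p$. Do Duc and Schmidt~\cite{DoDucSchmidt} showed that Straus's constant cannot be improved by symmetric sets: if $A=-A\subseteq\Z/p\Z$ has no unique difference, then $|A\setminus\{0\}|>2\log_3p$ for $p>3$. To our knowledge, the constant has remained undetermined without the symmetry assumption. For two sets, Leung and Schmidt~\cite{LeungSchmidt} proved that a pair with no unique sum satisfies
\begin{equation}\label{eq:LS}
p\le12^{(|A|+|B|-2)/4}.
\end{equation}
Call a nonempty set $S$ \emph{balanced} if for every $a\in S$ there are $b,c\in S\setminus\{a\}$ with $2a=b+c$. In that case $(S,S)$ has no unique sum. Nedev~\cite{Nedev} constructed balanced subsets of $\Z/p\Z$ of size $(1+o(1))\log_2p$, so
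\begin{equation}\label{eq:nedev}
g(p)\le(2+o(1))\log_2p,
\end{equation}
whereas \eqref{eq:LS} gives a lower bound of about $1.116\log_2p$. The variant for $A+A$ in which $a+b$ and $b+a$ count as one representation has a larger order of magnitude; see Bedert~\cite{Bedert}.

Logarithms without a subscript are natural, and all $o(\cdot)$ terms are uniform in the group and the sets. We prove that the upper bounds in \eqref{eq:straus} and \eqref{eq:nedev} are both asymptotically exact.

\begin{theorem}\label{thm:main}
If $p$ is sufficiently large and $A\subseteq G$ has no unique difference, then
\[
|A|>2\log_3p.
\]
Consequently, $f(p)=(2+o(1))\log_3p$.
\end{theorem}

When $p=(3^m-1)/2$, the set $\{\pm3^i:0\le i<m\}$ shows that the inequality is tight up to an additive $2$. The theorem follows from the symmetric case and a structural result. Note that $21^{1/6}<3^{1/2}$.

\begin{theorem}\label{thm:symmetry}
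If an $n$-element set $A\subseteq G$ has no unique difference and is not symmetric, then
\[
p\le21^{n/6}e^{o(n)}.
\]
\end{theorem}

\begin{theorem}\label{thm:two-sets}
If $(A,B)$ has no unique sum and $|A|+|B|=n$, then
\[
p\le2^{n/2}e^{o(n)}.
\]
Consequently, $g(p)=(2+o(1))\log_2p$.
\end{theorem}

The plan of the proof comes from the work of Xu and Zhu~\cite{XuZhu} on denominators of fractional chromatic numbers. They bound an integer by a determinant that it divides, and improve on Hadamard's inequality by grouping the coordinates into blocks. Their blocks come from a large matching or, if there is none, from stars centred in a small maximum matching. We apply this alternative to the representations $a=u+v-w$ of each element $a$. A large matching of such triples expresses $a$ in terms of a small random sample. Otherwise the triples form a few stars, and a large star ties $a$ to its centre. The elements thus fall into blocks of order at least two, each of which needs only one column of the determinant. The sample costs a factor $e^{o(n)}$.

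Theorem~\ref{thm:symmetry} also makes it possible to find the second term of $f(p)$. Put $\kappa=\log_3\frac32$.

\begin{theorem}\label{thm:second}
As $p\to\infty$,
\begin{equation}\label{eq:second-upper}
f(p)\le2\log_3p+(2\kappa+o(1))\frac{\log p}{\log\log p}.
\end{equation}
For fixed $0<\varepsilon<1$, at most $X^{1-\varepsilon/2+o(1)}$ primes $p\le X$ satisfy
\begin{equation}\label{eq:exceptional}
f(p)\le2\log_3p+2(1-\varepsilon)\kappa\frac{\log p}{\log\log p}.
\end{equation}
Hence equality holds in \eqref{eq:second-upper} along a set of primes of relative density one.
\end{theorem}

The upper bound uses a tower of layers linked by a linear recurrence. It combines the tripling behind \eqref{eq:straus} with Brauer's method for addition chains~\cite{Brauer}. The lower bound is a counting argument, in the spirit of Erd\H os's proof that Brauer's bound is sharp for almost all integers~\cite{Erdos}.

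\section{Proof of the lower bounds}\label{sec:lower}

We begin by bounding $p$ in terms of the number of variables needed to describe the sets. We then find economical descriptions, which prove Theorems~\ref{thm:symmetry} and~\ref{thm:two-sets}. Symmetric sets are treated last.

\subsection{The determinant estimate from blocks}

\begin{definition}\label{def:model}
Let $(A,B)$ have no unique sum. A \emph{model} of $(A,B)$ consists of integer linear forms $\alpha_a$ $(a\in A)$ and $\beta_b$ $(b\in B)$ in \emph{main} variables $x_1,\dots,x_m$ and \emph{auxiliary} variables $y_1,\dots,y_k$, together with a point $\xi\in G^{m+k}$, such that:
\begin{enumerate}
\item[(i)] $\alpha_a(\xi)=a$ and $\beta_b(\xi)=b$ for all $a\in A$ and $b\in B$;
\item[(ii)] the \emph{main part} of each form, obtained by deleting its auxiliary terms, is $0$ or $\pm x_i$.
\end{enumerate}
The model is \emph{positive} if no main part is $-x_i$. Its \emph{relation matrix} $M$ has the row $\alpha_a+\beta_b-\alpha_{a'}-\beta_{b'}$ for each equality $a+b=a'+b'$.
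\end{definition}

Thus $M\xi=0$, and the main part of every row has $\ell_1$-norm at most $4$. When $B=-A$, it is enough to specify the forms $\alpha_a$ and put $\beta_{-a}=-\alpha_a$. The first lemma is the usual rectification argument; compare~\cite{BLR,BDS,Straus}.

\begin{lemma}\label{lem:minor}
Let $N$ be a nonsingular square submatrix of $M$ of order $\operatorname{rank}M$. Then $\det N$ is not coprime to $|G|$. In particular, $p\le|\det N|$.
\end{lemma}

\begin{proof}
Suppose that $\Delta=\det N$ is coprime to $|G|$. Let $v$ be an integer form in the rational row space of $M$. By Cramer's rule, $\Delta v$ is an integer combination of the rows of $M$ that meet $N$. Hence $\Delta v(\xi)=0$, and so $v(\xi)=0$.

It follows that none of the forms $\alpha_a-\alpha_{a'}$ $(a\ne a')$ and $\beta_b-\beta_{b'}$ $(b\ne b')$ lies in the row space. There is therefore a rational vector $w$ with $Mw=0$ at which none of them vanishes. Choose $a$ and $b$ to maximize $\alpha_a(w)$ and $\beta_b(w)$. A second representation of $a+b$ gives a row of $M$ that is positive at $w$, a contradiction.
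\end{proof}

Schinzel's inequality~\cite{Schinzel} states that every real square matrix $N=(N_{ij})$ satisfies
\begin{equation}\label{eq:schinzel}
|\det N|\le\prod_i\max\Bigl\{\sum_{j:N_{ij}>0}N_{ij},\ \sum_{j:N_{ij}<0}|N_{ij}|\Bigr\}.
\end{equation}
Together with Lemma~\ref{lem:minor}, it gives
\begin{equation}\label{eq:basic}
p\le2^m\qquad\text{for every positive model with }k=0.
\end{equation}
Using a separate variable for each element, we obtain $p\le2^{|A|+|B|}$. In particular, the sizes of our sets tend to infinity with $p$.

Models with signs need a different estimate. Write $e_i$ for the $i$th unit vector, and let $v\in\Z^m$ satisfy $\|v\|_1\le4$. Call $v$ \emph{heavy} if $\|v\|_\infty\ge3$, and \emph{light} if $\|v\|_\infty\le2$ and $\|v\|_1\le3$. Up to sign, a heavy vector is $3e_i$, or $3e_i\pm e_j$ with $j\ne i$, or $4e_i$. We call $i$ its \emph{pivot}. In the second case it defines an arc $i\to j$. In the third case it defines a loop at $i$, which counts as a directed cycle of length $1$.

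\begin{lemma}\label{lem:det}
Let $N$ be an $m\times m$ integer matrix whose rows have $\ell_1$-norm at most $4$, and consider the arcs defined by its heavy rows.
\begin{enumerate}
\item[(i)] If $L\ge1$, there is no directed cycle of length at most $L$, and at least $t$ rows are light, then
\[
|\det N|\le3^m(7/9)^t(1+3^{-L})^m.
\]
\item[(ii)] If there is no directed cycle and $j$ rows are not heavy, then $|\det N|\le3^m(\sqrt8/3)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are no loops, so after changing signs every heavy row has the entry $3$ at its pivot. If two heavy rows have the same pivot, replace one of them by their difference, which has $\ell_1$-norm at most $2$. This preserves the determinant and creates no arc. We may thus assume that the heavy rows, say $h$ in number, have distinct pivots. After permuting rows and columns,
\[
N=\begin{pmatrix}3\,\Id_h+S_1&S_2\\S_3&S_4\end{pmatrix},
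\]
where each row of $(S_1\ S_2)$ has at most one nonzero entry, equal to $\pm1$. The directed cycles are disjoint, and
\begin{equation}\label{eq:cycles}
\det(3\,\Id_h+S_1)=3^h\prod_C(1\pm3^{-|C|}),
\end{equation}
where $C$ runs over these cycles.

Put $Y=(3\,\Id_h+S_1)^{-1}S_2$, and let $\theta$ be the largest $\ell_1$-norm of a row of $Y$. The identity $3Y=S_2-S_1Y$ gives $3\theta\le\max\{1,\theta\}$, so $\theta\le1/3$. A row $(u\ v)$ of $(S_3\ S_4)$ yields the row $v-uY$ of the Schur complement $S_4-S_3Y$, and
\[
\|v-uY\|_2\le\|v\|_2+\tfrac13\|u\|_1.
\]
The entries of $v$ have absolute value at most $2$. For $\|v\|_1=0,1,2,3,4$ we therefore have $\|v\|_2\le0,1,2,\sqrt5,\sqrt8$, respectively. Hence the right-hand side is at most $\sqrt8$ when $\|u\|_1+\|v\|_1\le4$, and at most $7/3$ when $\|u\|_1+\|v\|_1\le3$. Both assertions follow from \eqref{eq:cycles} and Hadamard's inequality for the Schur complement.
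\end{proof}

Call a model \emph{$n$-small} if $m\le n$, $k\le3n^{9/10}$, and all coefficients of its forms have absolute value at most $4n$.

\begin{proposition}\label{prop:model}
Suppose that a pair with no unique sum has an $n$-small model with $m$ main variables.
\begin{enumerate}
\item[(i)] If the model is positive, then $p\le2^me^{o(n)}$.
\item[(ii)] If $M$ has $t\ge0$ rows whose main parts are light and linearly independent, then $p\le3^m(7/9)^te^{o(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $N$ as in Lemma~\ref{lem:minor}. Its order and its entries are $O(n)$. Laplace expansion along its auxiliary columns gives
\begin{equation}\label{eq:laplace}
p\le|\det N|\le\bigl(O(n^2)\bigr)^k\max_{N_0}|\det N_0|\le e^{o(n)}\max_{N_0}|\det N_0|.
\end{equation}
Here $N_0$ runs over the square matrices obtained from $N$ by deleting the auxiliary columns and equally many rows. Each $N_0$ has order at most $m$, so (i) follows from \eqref{eq:schinzel}.

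For (ii), fix $L\ge1$ and put $D=(3^L+1)!$. Since $t\le m$, we may assume that $p>3^L+1$. Multiplication by $D$ is then invertible on $G$. Consider the arcs defined by the main parts of the rows of $M$. We first remove the main variables, say $d$ in number, that lie on directed cycles of length at most $L$.

Let $x_i$ lie on such a cycle $C$. The corresponding $|C|$ rows have main parts supported on $C$, with determinant $\delta=\pm(3^{|C|}\pm1)$. Multiplying by the adjugate, we see that $\delta x_i$ takes the same value at $\xi$ as an integer combination of the auxiliary variables with coefficients $O_L(n)$. Now divide the values of all auxiliary variables by $D$, and multiply their coefficients by $D$. As $\delta$ divides $D$, the value of $x_i$ itself becomes an integer combination of the auxiliary values, with coefficients $O_L(n)$. Substitute this combination for $x_i$, and do the same for the other variables to be removed.

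The new model has $m-d$ main variables and coefficients $O_L(n)$, so \eqref{eq:laplace} remains valid for fixed $L$. The main parts of its rows arise from the old ones by deleting $d$ coordinates. Deleting coordinates creates no arc and keeps light vectors light. Thus no directed cycle of length at most $L$ remains, and at least $t-d$ rows still have light, linearly independent main parts. Extend these rows to a basis of the row space, and choose $N$ within that basis. Every $N_0$ then has at least $t-d-k$ light rows. By Lemma~\ref{lem:det}(i),
\[
p\le e^{o(n)}3^{m-d}(7/9)^{t-d-k}(1+3^{-L})^n\le e^{o(n)}3^m(7/9)^t(1+3^{-L})^n.
\]
Since $L$ is arbitrary, this proves (ii).
\end{proof}

\subsection{Small maximum matchings and symmetry}

In this subsection $n$ is sufficiently large and $T=n^{2/5}$. A \emph{matching} is a family of tuples whose sets of entries are pairwise disjoint.

\begin{lemma}\label{lem:stars}
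Let $U\subseteq G$ with $|U|\le n$. There is a set $Z\subseteq U$ with $|Z|\le2n^{9/10}$ and the following property. For every $a\in U\setminus(Z+Z-Z)$ there is a set $W$ with $|W|\le3T$ such that all but at most $9T^2$ of the triples $(u,v,w)\in U^3$ with $a=u+v-w$ satisfy one of the conditions
\begin{enumerate}
\item[(i)] $u\in W$ and $a-u\in Z-Z$;
\item[(ii)] $v\in W$ and $a-v\in Z-Z$;
\item[(iii)] $w\in W$ and $a+w\in Z+Z$.
\end{enumerate}
This property is preserved when $Z$ is enlarged.
\end{lemma}

\begin{proof}
Put each element of $U$ in $Z$ independently with probability $n^{-1/10}$. Consider one of the expressions $u-v$, $u+v$ and $u+v-w$, and an element of $G$ whose representations by this expression contain a matching of size at least $T/3$. The probability that none of these representations has all its entries in $Z$ is at most
\[
(1-n^{-3/10})^{T/3}\le\exp(-n^{1/10}/3).
\]
There are at most $3n^3$ such events, and $|Z|\le2n^{9/10}$ with probability at least $1/2$. Fix a set $Z$ of at most this size for which none of the events occurs.

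A pair representing a given element as a sum meets at most two other such pairs, and the same is true of differences. Hence an element outside $Z+Z$ has fewer than $T$ representations as $u+v$, and an element outside $Z-Z$ has fewer than $T$ representations as $u-v$.

Let $a\in U\setminus(Z+Z-Z)$. A maximum matching among the triples representing $a$ has fewer than $T$ members. Let $W$ be the set of its entries. Every triple representing $a$ belongs to one of at most $9T$ stars, each obtained by fixing an element of $W$ in one of the three positions. The star with first entry $u$ corresponds to the representations $a-u=v-w$, so it has fewer than $T$ members unless (i) holds. The second position is the same. The star with third entry $w$ corresponds to the representations $a+w=u+v$, so it has fewer than $T$ members unless (iii) holds. This proves the property, and the last assertion is immediate.
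\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-sets}]
Apply Lemma~\ref{lem:stars} to $U=A\cup B$. Add $A$ to $Z$ if $|A|\le12T^2$, and do likewise with $B$. Then $|Z|\le3n^{9/10}$. Join two distinct elements of $U$ by an edge if their difference lies in $Z-Z$. Call an element \emph{anchored} if it lies in $Z+Z-Z$, and call a component \emph{free} if it contains no anchored element.

We claim that an element $a\in A\setminus B$ that is not anchored has a neighbour. For each $b\in B$, choose a second representation $a+b=a'+b'$. Then $a'\ne a$, and $b'\ne a$ because $a\notin B$. If $B\subseteq Z$, then $a-a'\in Z-Z$. Otherwise there are more than $12T^2$ triples $(a',b',b)$, and at most $3T$ of them have $b\in W$. So one of them satisfies (i) or (ii) of Lemma~\ref{lem:stars}, which proves the claim. The same argument applies to $B\setminus A$.

A free component therefore has at least two elements, or consists of one element of $A\cap B$. In both cases it contributes at least $2$ to $|A|+|B|$, so there are at most $n/2$ free components.

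Take an auxiliary variable with value $z$ for each $z\in Z$. In every free component, choose a root and give it a main variable. In every other component, choose an anchored root and express it in the auxiliary variables. Assign forms to the remaining elements along spanning trees, adding a difference of two auxiliary variables at each edge. Using these forms for both $A$ and $B$ gives a positive $n$-small model with $m\le n/2$. Proposition~\ref{prop:model}(i) gives the bound on $p$, and \eqref{eq:nedev} then gives the formula for $g(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
We may assume that $p>n>3$. Apply Lemma~\ref{lem:stars} to $U=A$. This time, join distinct $a,a'\in A$ if $a-a'\in Z-Z$ or $a+a'\in Z+Z$. Call $a$ \emph{anchored} if
\[
a\in Z+Z-Z\qquad\text{or}\qquad 2a\in Z+Z+Z-Z,
\]
and define free components as before.

Suppose that $a$ is not anchored. For each $b\in A\setminus\{a\}$, choose a second representation $a-b=c-d$. Then $c\ne a$ and $a=b+c-d$. By Lemma~\ref{lem:stars}, all but at most $9T^2+3T+1\le13T^2$ elements $b\in A$ satisfy
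\begin{equation}\label{eq:partner}
a-c\in Z-Z\qquad\text{or}\qquad a+d\in Z+Z.
\end{equation}
In the second case $d\ne a$, since $a$ is not anchored. Thus $a$ has a neighbour, and every free component has order at least two.

Suppose first that every free component has order at least three. Take an auxiliary variable with value $z/2$ for each $z\in Z$. Choose roots as in the preceding proof, and assign forms along spanning trees by the identities $a'=a+z-z'$ and $a'=z+z'-a$. This gives an $n$-small model with $m\le n/3$. Proposition~\ref{prop:model}(ii), with $t=0$, yields $p\le3^{n/3}e^{o(n)}$, which suffices.

We may therefore assume that some free component is a pair $\{a,a^*\}$. The first alternative in \eqref{eq:partner} forces $c=a^*$, and the second forces $d=a^*$. They cannot both occur, even for different $b$, since their sum would show that $a$ is anchored. This leaves two cases.

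\smallskip\noindent
\emph{Case 1: $c=a^*$ for all but at most $13T^2$ elements $b$.}
Put $\tau=a^*-a$. For these $b$ we have $b+\tau=d\in A$, so the set $E=\{e\in A:e+\tau\notin A\}$ has at most $13T^2$ elements. The order of $\tau$ is at least $p>n$. Hence every element of $A$ equals $e-i\tau$ with $e\in E$ and $0\le i<n$. Auxiliary variables for $\tau$ and the elements of $E$ give an $n$-small model with $m=0$, and so $p\le e^{o(n)}$.

\smallskip\noindent
\emph{Case 2: $d=a^*$ for all but at most $13T^2$ elements $b$.}
For these $b$ we have $a+a^*-b=c\in A$. Translate $A$ by $-(a+a^*)/2$. Then the set $E=\{e\in A:-e\notin A\}$ has at most $13T^2$ elements. It is nonempty because $A$ is not symmetric. Write
\[
A\setminus(E\cup\{0\})=\{\pm b_1,\dots,\pm b_m\},\qquad m\le n/2.
\]
Give $\pm b_i$ the forms $\pm x_i$, give each element of $E$ its own auxiliary variable, and give $0$ the zero form if it belongs to $A$. This model is $n$-small.

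Fix $e\in E$. For each $i$, choose $b\in\{b_i,-b_i\}$ with $3b\ne e$, and take a second representation $e-b=c-d$. Up to sign, the main part of the corresponding row is that of $\alpha_b+\alpha_c-\alpha_d$, and its $\ell_1$-norm is at most $3$. We have $d\ne b$. Also $c\ne-b$, since otherwise $-e=d\in A$. So the coefficient of $x_i$ is nonzero. It could have absolute value $3$ only if $c=b$ and $d=-b$, which would give $e=3b$. The main part is therefore light.

These $m$ light vectors together involve all $m$ coordinates, and each involves at most three. A maximal linearly independent subfamily must still involve all coordinates, so it has at least $m/3$ members. By Proposition~\ref{prop:model}(ii),
\[
p\le3^m(7/9)^{m/3}e^{o(n)}=21^{m/3}e^{o(n)}\le21^{n/6}e^{o(n)}.\qedhere
\]
\end{proof}

\subsection{Symmetric sets and completion of the proof}

A \emph{midpoint matrix} of order $m'$ is a square matrix whose $i$th row is given as $2e_i-u_i-v_i$, where
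\[
u_i,v_i\in\{0,\pm e_1,\dots,\pm e_{m'}\}\setminus\{e_i\},
\]
and is not a multiple of $e_i$. Its digraph has an arc $i\to r$ when $u_i$ or $v_i$ equals $\pm e_r$. The $i$th row is heavy exactly when it has the form $3e_i\pm e_r$ with $r\ne i$.

For $G=\Z/p\Z$, the final inequality of the next lemma is the theorem of Do Duc and Schmidt~\cite{DoDucSchmidt}. We include a proof because the matrix is needed in Section~\ref{sec:second}.

\begin{lemma}\label{lem:symmetric}
Let $A=-A\subseteq G$ have no unique difference, let $|A\setminus\{0\}|\le2m$, and suppose that $p>\max\{3,2^m\}$. There is a nonsingular midpoint matrix $N$ of order $m'\le m$, with strongly connected digraph, whose determinant is not coprime to $|G|$. Let $j$ be the number of its rows that are not heavy.
\begin{enumerate}
\item[(i)] If $j=0$, then $\det N=3^{m'}\pm1$.
\item[(ii)] If $j\ge1$, then the heavy rows define no directed cycle, and $|\det N|\le3^m(\sqrt8/3)^j$.
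\end{enumerate}
In both cases $p<3^m$.
\end{lemma}

\begin{proof}
List the nonzero elements of $A$ as $\pm b_1,\pm b_2,\dots$. A second representation of $b_i-(-b_i)$ gives $2b_i=c+c'$ with $c,c'\in A\setminus\{b_i\}$. Let $u_i$ and $v_i$ record $c$ and $c'$, with $\pm e_r$ standing for $\pm b_r$ and $0$ for $0$. The row $2e_i-u_i-v_i$ is not a multiple of $e_i$, since $2b_i$, $3b_i$ and $4b_i$ are nonzero. Restrict these rows to a strong component of the digraph that no arc leaves. After relabelling, we obtain a midpoint matrix $N$ that annihilates $(b_1,\dots,b_{m'})$. Hence $(\det N)b_1=0$, and $\det N$ is not coprime to $|G|$.

Suppose that $Nw=0$ for a nonzero real vector $w$. If $|w_i|$ is maximal, then the equation $2w_i=u_i\cdot w+v_i\cdot w$ forces $u_i\cdot w=v_i\cdot w=w_i$. By strong connectivity, this holds for every $i$. Changing the signs of some $b_i$, we may take $w=(1,\dots,1)$. Then $u_i,v_i\in\{e_r:r\ne i\}$, so $S=\{b_1,\dots,b_{m'}\}$ is balanced. Applying \eqref{eq:basic} to $(S,S)$, with one variable for each element of $S$, gives $p\le2^m$. This contradiction shows that $N$ is nonsingular.

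No arc leaves a directed cycle defined by heavy rows. By strong connectivity, such a cycle exists exactly when $j=0$, and it then contains all indices. This gives (i), and Lemma~\ref{lem:det}(ii) gives (ii). In case (i) the determinant is even, so $p\le(3^m+1)/2<3^m$. In case (ii), $p\le|\det N|<3^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=|A|$, and suppose that $p\ge3^{n/2}$. By \eqref{eq:basic}, we have $n\ge\log_4p$, so $n$ is large. Theorem~\ref{thm:symmetry} shows that $A$ is symmetric. Since $|G|$ is odd, we can translate $A$ so that $A=-A$. Lemma~\ref{lem:symmetric} with $m=\lfloor n/2\rfloor$ now gives $p<3^{n/2}$, a contradiction. The formula for $f(p)$ follows from \eqref{eq:straus}, or from \eqref{eq:second-upper}.
\end{proof}

\section{Proof of the second-order estimate}\label{sec:second}

A heavy row of a midpoint matrix contributes a factor $3$ to the determinant and leaves almost no freedom. A typical row of the other kind contributes only $2$, but can be chosen in about $\log p$ ways. We show that $(1+o(1))\log p/\log\log p$ such rows suffice for every prime, and that most primes need this many.

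\subsection{The tower construction}

Let $\ell\ge1$, put $K=2\cdot3^\ell$, and let $p>3K$ be a prime. Put $r=\lfloor\log_Kp\rfloor$ and $Q_i=\lfloor p/K^{r-i}\rfloor$ for $0\le i\le r$. Then $1\le Q_0<K$, $Q_r=p$, and
\begin{equation}\label{eq:recurrence}
Q_{i+1}=2\cdot3^\ell Q_i+d_i,\qquad0\le d_i<K.
\end{equation}
The \emph{tower} consists of the layers $\{Q_i,3Q_i,\dots,3^\ell Q_i\}$ for $0\le i<r$. Let $A_{p,\ell}$ be the set of residues modulo $p$ of the elements of the tower, their negatives, and the integers in $[-K,K]$.

\begin{lemma}\label{lem:tower}
The set $A_{p,\ell}$ has no unique difference.
\end{lemma}

\begin{proof}
Write $A=A_{p,\ell}$. The difference $0$ has several representations. If $a'\ne-a$, then $(-a')-(-a)$ is a second representation of $a-a'$. It remains to write $2a$, for each nonzero $a\in A$, as $y+z$ with $y,z\in A$ and $y\ne a$. By symmetry, we need only consider the integers $1,\dots,K$ and the elements of the tower.

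List the tower in increasing order and append $p$, whose residue lies in $A$. By \eqref{eq:recurrence}, the successor $a^+$ of an element $a$ of the tower is $3a$ or $2a+d$ with $0\le d<K$. In the first case take $(y,z)=(-a,a^+)$. In the second take $(y,z)=(-d,a^+)$; here $y\not\equiv a\pmod p$ because $0<a+d<a^+\le p$.

For $1\le a<K$, take $(y,z)=(a+1,a-1)$. For $a=K$, let $y$ be the first term of the list that exceeds $K$. Then $y\le3K$, so we can take $z=2K-y\in[-K,K]$.
\end{proof}

Since $\log_3K=\ell+1-\kappa$, we have
\[
|A_{p,\ell}|\le2r(\ell+1)+2K+1\le2\log_3p+\frac{2\kappa\log_3p}{\ell+1-\kappa}+4\cdot3^\ell+1.
\]
Taking $\ell=\lfloor\log_3(\log p/(\log\log p)^2)\rfloor$ proves \eqref{eq:second-upper}.

\subsection{The reduced determinant}

We next record what remains of a midpoint matrix when its heavy rows are eliminated.

\begin{definition}
An \emph{$(m,j)$-pattern} consists of integers $H_1,\dots,H_j\ge0$ with $\sum_r(H_r+1)\le m$, and an ordered pair of \emph{pointers} for each $i\in\{1,\dots,j\}$. A pointer is either empty or a triple $(r,h,\sigma)$ with $1\le r\le j$, $0\le h\le H_r$ and $\sigma=\pm1$. A nonempty pointer of $i$ is regarded as an arc $i\to r$ of weight $\sigma3^{-h}/2$. The \emph{matrix} $P$ of the pattern has as its entry $P_{ir}$ the total weight of the arcs $i\to r$.
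\end{definition}

Let $N$ be as in Lemma~\ref{lem:symmetric}(ii), and label the indices of its non-heavy rows by $1,\dots,j$. From any index $a$, the arcs of the heavy rows lead to some $r(a)\in\{1,\dots,j\}$ in $h(a)\ge0$ steps. A real vector $w$ is annihilated by the heavy rows exactly when
\[
w_a=\sigma(a)3^{-h(a)}w_{r(a)}\qquad\text{for all }a,
\]
for certain signs $\sigma(a)$. Put $H_r=\max\{h(a):r(a)=r\}$. At least $H_r+1$ indices lead to $r$, so $\sum_r(H_r+1)\le m$. For $i\le j$, turn each of $u_i$ and $v_i$ into a pointer, replacing $0$ by the empty pointer and $\pm e_a$ by $(r(a),h(a),\pm\sigma(a))$.

The result is an $(m,j)$-pattern with strongly connected digraph. The principal submatrix of $N$ on the heavy indices has determinant $3^{m'-j}$, and its Schur complement is $2(\Id_j-P)$. Thus
\begin{equation}\label{eq:reduced}
\det N=3^{m'}(2/3)^j\det(\Id_j-P).
\end{equation}

Fix an integer $L\ge1$. Let $R_i$ be the set of vertices from which $i$ can be reached by a walk of length at most $L$ whose vertices, apart from the last, are smaller than $i$. In particular, $i\in R_i$. A pointer of $i$ is \emph{closing} if it ends in $R_i$. The next two lemmas show that a closing pointer gains at most a factor $3/2$ in the determinant, and loses a factor of about $m$ in the number of patterns.

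\begin{lemma}\label{lem:closing}
For every $\eta>0$ there is an $L$ such that every $(m,j)$-pattern with $\gamma$ closing pointers satisfies
\[
|\det(\Id_j-P)|\le(3/2)^\gamma e^{\eta j}.
\]
\end{lemma}

\begin{proof}
Put $\rho=e^{-\eta/2}$, and choose $L$ with $\rho^L\le\eta/2$. The rows of $P$ have $\ell_1$-norm at most $1$, so every eigenvalue $\mu$ satisfies $|\mu|\le1$ and
\[
|1-\rho\mu|^2-\rho^2|1-\mu|^2=(1-\rho)(1+\rho-2\rho\operatorname{Re}\mu)\ge0.
\]
Hence $|\det(\Id_j-P)|\le\rho^{-j}|\det(\Id_j-\rho P)|$.

Take successive Schur complements in $\Id_j-\rho P$, and expand the inverses of the leading principal submatrices as geometric series. This gives
\[
\det(\Id_j-\rho P)=\prod_{i=1}^j(1-\omega_i).
\]
Here $\omega_i$ is a sum over the closed walks of positive length at $i$ whose interior vertices are smaller than $i$. A walk of length $s$ contributes $\rho^s$ times the product of its arc weights, which is at most $(\rho/2)^s$ in absolute value.

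Encode these walks as binary words, according to the pointer used at each step. No word is a prefix of another, so the sum of $2^{-s}$ over the walks that begin with a given pointer is at most $1/2$. A closing pointer thus contributes at most $1/2$ to $|\omega_i|$. Any other pointer contributes at most $\rho^L/2$, since its walks have length greater than $L$. If $i$ has $\gamma_i$ closing pointers, then
\[
|1-\omega_i|\le1+\gamma_i/2+\rho^L\le(3/2)^{\gamma_i}e^{\eta/2}.
\]
Taking the product over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $L$, and let $j=O(m/\log m)$ and $0\le\gamma\le2j$. The number of $(m,j)$-patterns with at least $\gamma$ closing pointers is at most $m^{2j-\gamma}e^{o(m)}$.
\end{lemma}

\begin{proof}
There are $\binom mj$ choices for $(H_1,\dots,H_j)$, and at most $4^j$ ways to mark $\gamma$ positions that are to hold closing pointers. Each unmarked pointer has at most $2m+1$ values.

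A marked pointer of $i$ has $\nu_i=2\sum_{r\in R_i}(H_r+1)$ possible values. Encode it by its rank among them, in a fixed order. The set $R_i$ depends only on the pointers of $1,\dots,i-1$, so the pattern can be recovered from these ranks and the preceding data. Every vertex has at most two outgoing arcs, and hence lies in fewer than $2^{L+1}$ of the sets $R_i$. Therefore $\sum_i\nu_i\le2^{L+2}m$, and the $\gamma$ ranks are positive integers with sum at most $2^{L+3}m$. The number of patterns is thus at most
\[
\binom mj\,4^j\,(2m+1)^{2j-\gamma}\binom{2^{L+3}m}{\gamma}.
\]
Since $j$ and $\gamma$ are $o(m)$, this is $m^{2j-\gamma}e^{o(m)}$.
\end{proof}

\subsection{The number of exceptional primes}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We have already proved \eqref{eq:second-upper}. By dyadic summation, it suffices to count the primes $p\in(X/2,X]$ that satisfy \eqref{eq:exceptional}, for large $X$. Put
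\[
\lambda=\frac{\log X}{\log\log X},\qquad m=\lceil\log_3X+(1-\varepsilon)\kappa\lambda\rceil.
\]
Every such prime satisfies $f(p)\le2m$ and
\begin{equation}\label{eq:budget}
3^m/p\le6\,(3/2)^{(1-\varepsilon)\lambda}.
\end{equation}
In particular, $p=3^me^{-o(m)}$. By Theorem~\ref{thm:symmetry}, a smallest set with no unique difference is symmetric. After a translation, Lemma~\ref{lem:symmetric} provides a nonsingular midpoint matrix $N$ with $p\mid\det N$. Let $j$ be the number of its non-heavy rows.

If $j=0$, then $p$ divides $3^{m'}\pm1$ for some $m'\le m$. This accounts for $O(m^2)$ primes. Suppose that $j\ge1$. Lemma~\ref{lem:symmetric}(ii) and \eqref{eq:budget} give $j\le C\lambda$ for an absolute constant $C$. Choose $\eta>0$ with $\eta C\le\frac\varepsilon4\log\frac32$, and take $L$ from Lemma~\ref{lem:closing}. Suppose that the pattern of $N$ has $\gamma$ closing pointers. By \eqref{eq:reduced} and Lemma~\ref{lem:closing},
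\[
p\le3^m(2/3)^{j-\gamma}e^{\eta j}.
\]
Comparison with \eqref{eq:budget} shows that $j-\gamma\le(1-\varepsilon/2)\lambda$. Thus $\gamma$ is at least
\[
\gamma^*=\max\{0,\lceil j-(1-\varepsilon/2)\lambda\rceil\}.
\]

This conclusion holds for each of the $j!$ labellings of the non-heavy rows. The digraph of the pattern is strongly connected and its pointers are ordered, so a permutation that preserves the pattern is determined by the image of one vertex. The labellings therefore produce at least $(j-1)!$ distinct patterns. Since $j=o(m)$, we have $(j-1)!\ge m^je^{-o(m)}$. By Lemma~\ref{lem:count}, the number of patterns that arise for a given $j$, counted up to relabelling, is at most
\[
m^{j-\gamma^*}e^{o(m)}\le m^{(1-\varepsilon/2)\lambda}e^{o(m)}=X^{1-\varepsilon/2+o(1)}.
\]

Relabelling does not change $\det(\Id_j-P)$. By \eqref{eq:reduced}, each class of patterns determines $\det N$ up to a power of $3$. As $0<|\det N|\le3^m$, each class accounts for at most $2m$ primes. Summing over $j\le C\lambda$ gives the required bound. The last assertion of the theorem follows because the number of primes up to $X$ is $X^{1-o(1)}$ and $\varepsilon$ is arbitrary.
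\end{proof}

\end{document}
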